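\documentclass[a4paper,10pt]{amsart}
\usepackage[top=80pt,bottom=65pt,left=70pt,right=70pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{questionnum}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
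\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{String polytopes of Gelfand--Cetlin type for arbitrary dominant weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A reduced word $\bi$ of the longest element in the Weyl group of $\SL_{n+1}(\C)$ and a dominant integral weight $\lambda$ determine a string polytope $\Delta_\bi(\lambda)$. For regular $\lambda$, Cho, Kim, Lee and Park found the words for which it is unimodularly equivalent to the Gelfand--Cetlin polytope. We solve this problem for every dominant weight, and hence for all Grassmannians and partial flag varieties of type $A$. The answer is a condition on the wiring diagram of $\bi$ that involves only the support of $\lambda$. We also prove that combinatorial equivalence with the Gelfand--Cetlin polytope already implies unimodular equivalence.
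\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{secIntro}

String polytopes go back to Littelmann \cite{Li} and Berenstein--Zelevinsky \cite{BZ}. For the group $\SL_{n+1}(\C)$, there is one string polytope $\Delta_\bi(\lambda)$ for each reduced word $\bi$ of the longest element and each dominant integral weight $\lambda=\lambda_1\varpi_1+\dots+\lambda_n\varpi_n$. The word $(1,2,1,\dots,n,n-1,\dots,1)$ gives the Gelfand--Cetlin polytope $GC(\lambda)$ up to unimodular equivalence.

In representation theory, the lattice points of $\Delta_\bi(\lambda)$ index the crystal basis of the irreducible module $V(\lambda)$. In algebraic geometry, $\Delta_\bi(\lambda)$ is a Newton--Okounkov body \cite{Kav} and the polytope of a toric degeneration \cite{Cal,AB}. The variety that degenerates is the variety of flags of subspaces whose dimensions lie in the \emph{support}
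\[
J=\{k \mid \lambda_k>0\}.
\]
Regular weights thus give only the full flag variety. Grassmannians and all other partial flag varieties come from singular weights.

Cho, Kim, Lee and Park \cite[Theorem A]{CKLP} proved that, for regular $\lambda$, the polytope $\Delta_\bi(\lambda)$ is unimodularly equivalent to $GC(\lambda)$ exactly when it has $n(n+1)$ facets. They showed that this is also equivalent to the string cone being simplicial, and to the vanishing of certain indices of $\bi$. Such words were counted in \cite{CKL}, types $B$ and $C$ were studied in \cite{CFL}, and the string polytopes of small full flag varieties were compared by computer in \cite{BLMM,HKL}. For singular $\lambda$, the index condition is still sufficient \cite[Section 6]{CKLP}, but to our knowledge no characterization was known. This paper answers the following question.

\begin{question}
For which pairs $(\bi,\lambda)$, with $\lambda$ an arbitrary dominant integral weight, is $\Delta_\bi(\lambda)$ unimodularly equivalent to $GC(\lambda)$?
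\end{question}

None of the three criteria above extends to singular weights. For $\lambda=\varpi_1$ every word gives a unimodular simplex, whatever its string cone or its indices. For $\lambda=\varpi_1+\varpi_2$ and $n=3$, there is a string polytope that has as many facets as $GC(\lambda)$ and is not equivalent to it (Example~\ref{exFacets}).

Our criterion is read from the wiring diagram of $\bi$. For each $k$, we single out $k(n+1-k)$ crossings, called the \emph{$k$-active nodes} (Definition~\ref{defActive}). Each chamber also cuts the cyclically ordered set of wires into intervals, called its \emph{$k$-blocks} (Definition~\ref{defBlock}). The main theorem is the following.

\begin{thmx}[Theorem~\ref{thmMain}]\label{thmA}
Let $\bi$ be a reduced word of the longest element in the Weyl group of $\SL_{n+1}(\C)$, and let $\lambda\neq0$ be a dominant integral weight with support $J$. The following are equivalent.
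\begin{enumerate}
\item $\Delta_\bi(\lambda)$ is unimodularly equivalent to $GC(\lambda)$.
\item $\Delta_\bi(\lambda)$ is combinatorially equivalent to $GC(\lambda)$.
\item The cones $\bigcup_\mu\{\mu\}\times\Delta_\bi(\mu)$ and $\bigcup_\mu\{\mu\}\times GC(\mu)$, where $\mu$ runs over $\R^J_{\geq0}$, are identified by a linear isomorphism of lattices that preserves $\mu$.
\item There are permutations $w_k$ of the wires, one for each $k\in J$, with $w_k(l)=w_{k'}(l)$ for $l\leq n+1-|k-k'|$, such that
\begin{enumerate}
\item for $k\in J$, every $k$-block is an initial or a terminal segment of $w_k$, and
\item for consecutive elements $k<k'$ of $J$, every node that is both $k$-active and $k'$-active is a crossing of two of the first $n+1-(k'-k)$ wires of $w_k$.
\end{enumerate}
\end{enumerate}
\end{thmx}

Condition (4) can be tested in time polynomial in $n$ (Remark~\ref{remTest}). For regular $\lambda$ all the $w_k$ coincide, whereas for singular $\lambda$ they may have to differ (Example~\ref{exTwoOrders}). As an application, we list the weights for which every string polytope is of Gelfand--Cetlin type (Corollary~\ref{corAll}).

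The argument of \cite{CKLP} rests on the irredundancy of the defining inequalities, which fails for singular weights, so our proof takes another route. We use the polynomiality of the volume in $\lambda$ to turn a combinatorial equivalence of polytopes into a linear isomorphism of cones. We then use syzygies among $2\times2$ minors of Pl\"ucker coordinates to show that this isomorphism can be taken to come from permutations of the wires.

This paper is organized as follows. Section~\ref{secString} describes the string parameters of Pl\"ucker coordinates. Section~\ref{secLadder} recalls ladder diagrams and introduces blocks. In Section~\ref{secCones} we pass from polytopes to cones. Theorem~\ref{thmA} and its consequences are proved in Section~\ref{secMain}, using a rigidity theorem whose proof occupies Section~\ref{secRigid}.

\section{String cones and wiring diagrams}\label{secString}

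Put $m=n+1$, $N=n(n+1)/2$ and $[l]=\{1,\dots,l\}$. We write $\be_a$ for the standard basis vectors and $\one_I\in\Z^m$ for the indicator vector of $I\subset[m]$. We identify a weight $\mu=\sum\mu_k\varpi_k$ with the vector $(\mu_k)$. Fix a reduced word $\bi=(i_1,\dots,i_N)$ of the longest element of $\mathfrak S_m$ and a nonempty set $J\subset[n]$.

\subsection{Graded string cones}

The polytope $\Delta_\bi(\mu)\subset\R^N$ is cut out by two families of inequalities. The \emph{string inequalities} are homogeneous and linear in $t=(t_1,\dots,t_N)$ and do not involve $\mu$; see \cite{GP}. The other inequalities are
\begin{equation}\label{eqX}
x_j:=\mu_{i_j}-t_j-\sum_{l>j}c_{i_ji_l}t_l\ \geq0\qquad(1\leq j\leq N),
\end{equation}
where $(c_{ij})$ is the Cartan matrix. The change of coordinates $(\mu,t)\mapsto(\mu,x)$ is unimodular. It is the usual passage from string data to Lusztig data; see \cite{GKS}. The \emph{graded string cone} is the pointed rational polyhedral cone
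\[
\cC^J=\{(\mu,t)\mid \mu\in\R^J_{\geq0},\ t\in\Delta_\bi(\mu)\}.
\]
We define two linear maps, the \emph{degree} and the \emph{weight}, by
\[
\deg(\mu,t)=\mu,\qquad \wt(\mu,t)=\sum_k\mu_k\one_{[k]}-\sum_jt_j(\be_{i_j}-\be_{i_j+1}).
\]

\begin{theorem}[{\cite{Li,BZ}, \cite[Theorem 1]{Kav}}]\label{thmKnown}
Let $\mu$ be a dominant integral weight.
\begin{enumerate}
\item The lattice points of $\Delta_\bi(\mu)$ are the string parameters of the elements of the crystal basis of $V(\mu)$. In particular, there are $\dim V(\mu)$ of them.
\item Let $0\neq f\in V(\mu)^*$, and let $z^t$ be the lexicographically largest monomial of the polynomial
\[
f\bigl(\exp(z_1F_{i_1})\cdots\exp(z_NF_{i_N})v_\mu\bigr),
\]
where the $F_i$ are the lowering operators and $v_\mu$ is a highest weight vector. Then $t\in\Delta_\bi(\mu)$.
\end{enumerate}
\end{theorem}

In the situation of (2), we put $\nu(f)=(\mu,t)$. We have $\nu(fg)=\nu(f)+\nu(g)$, and $\nu(f+g)\leq\max(\nu(f),\nu(g))$ when $f$ and $g$ have the same degree. If $f$ vanishes on all weight spaces but one, then $\wt\nu(f)$ is the weight of that space.

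For a $k$-subset $I\subset[m]$, let $f_I\in V(\varpi_k)^*$ be the Pl\"ucker coordinate, scaled to have leading coefficient $1$, and put $\nu_I=\nu(f_I)$. This is the only lattice point of degree $\varpi_k$ and weight $\one_I$. It spans an extreme ray of $\cC^J$ if $k\in J$, because $\one_I$ is a vertex of the weight polytope and the extremal weight spaces of all $V(r\varpi_k)$ are one-dimensional.

The polytopes $\Delta_\bi(\mu)$ contain the origin and satisfy $\Delta_\bi(\mu)+\Delta_\bi(\mu')\subset\Delta_\bi(\mu+\mu')$. Hence those with $\mu\in\R^J_{>0}$ all span the same subspace. By the Weyl dimension formula, this subspace has dimension
\begin{equation}\label{eqDim}
d_J=\sum_{k\in J}k(m-k)-\sum_{k<k'\text{ consecutive in }J}k(m-k'),
\end{equation}
and the $d_J$-dimensional volume of $\Delta_\bi(\mu)$ is a polynomial in $\mu\in\R^J_{>0}$. In particular $\dim\cC^J=d_J+|J|$.

\begin{lemma}\label{lemFacets}
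If $\lambda$ has support $J$, then taking the slice $\deg=\lambda$ gives a bijection from the facets of $\cC^J$ to the facets of $\Delta_\bi(\lambda)$.
\end{lemma}

\begin{proof}
Each facet of $\cC^J$ is cut out by one of the defining inequalities. This inequality is not $\mu_k\geq0$, since $d_{J\setminus\{k\}}<d_J$. A string inequality is tight at $(\mu,0)$ for every $\mu$. The inequalities \eqref{eqX} are all tight at the string parameters of the lowest weight vector of $V(\mu)$, which depend linearly on $\mu$. So $\deg$ maps every facet onto $\R^J_{\geq0}$, and hence maps its relative interior onto $\R^J_{>0}$. The slice therefore meets the relative interiors of $\cC^J$ and of all its facets, which proves the lemma.
\end{proof}

\subsection{Active nodes}

The wiring diagram of $\bi$ has wires $\ell_1,\dots,\ell_m$, numbered from left to right at the top. Its $j$th node from the top exchanges the wires in positions $i_j$ and $i_j+1$. We denote these wires by $\ell_{a_j}$ and $\ell_{b_j}$, where $a_j<b_j$. The \emph{chamber sets} \cite{BFZ} are the sets of labels of the $r$ leftmost wires at some height, for $r\in[n]$. In other words, they are the sets $s_{i_1}\cdots s_{i_j}([r])$ with $0\leq j\leq N$.

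\begin{definition}\label{defActive}
Let $\alpha_j$ be the number of wires to the left of the $j$th node with label larger than $a_j$. Let $\beta_j$ be the number of wires to its right with label smaller than $b_j$. The node is \emph{$k$-active} if $\alpha_j<k$ and $\beta_j<m-k$. We write $A_k\subset[N]$ for the set of $k$-active nodes.
\end{definition}

Since $\alpha_j+\beta_j\leq m-2$, the set of $k$ for which a given node is $k$-active is a nonempty interval.

The vector $\nu_I$ can be computed by moving particles. Put a particle at the top of each wire $\ell_a$ with $a\in I$, and let the particles travel down their wires. If a single particle arrives at the $j$th node, it leaves to the left, that is, on $\ell_{b_j}$. This rule is the action of the raising operators on the crystal of $V(\varpi_k)$. Thus $t_j(\nu_I)=1$ if a single particle arrives on $\ell_{b_j}$, and $t_j(\nu_I)=0$ otherwise. By \eqref{eqX}, $x_j(\nu_I)=1$ if a single particle arrives on $\ell_{a_j}$, and $x_j(\nu_I)=0$ otherwise. When $x_j(\nu_I)=1$, we say that the particle \emph{jumps} from $\ell_{a_j}$ to $\ell_{b_j}$.

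\begin{lemma}\label{lemActive}
We have $|A_k|=k(m-k)$, and the affine hull of the vectors $x(\nu_I)$ with $|I|=k$ is the coordinate subspace $\R^{A_k}$. The vector of degree zero with $x=\be_j$ has weight $\be_{a_j}-\be_{b_j}$.
\end{lemma}

\begin{proof}
On the nodes with $a_j=a$, the number $\alpha_j$ takes each of the values $0,\dots,m-a-1$ once. So $\binom{m-k}2$ nodes have $\alpha_j\geq k$. Similarly, $\binom k2$ nodes have $\beta_j\geq m-k$. No node is of both kinds, and hence $|A_k|=k(m-k)$.

At a given height, write $a\prec b$ if $a<b$ and the wires $\ell_a,\ell_b$ have already crossed. This is a partial order. We claim that the set $T$ of occupied wires is always an up-set for $\prec$. Only a jump, say from $\ell_a$ to $\ell_b$, needs to be checked. Just above that node, $b\prec c$ implies $a\prec c$, so that $c\in T$. Likewise $c\prec a$ implies $c\prec b$, so that $c\notin T$. Hence $T$ is still an up-set after the jump.

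Just above the $j$th node, $a_j$ and $b_j$ are incomparable. The up-set generated by $a_j$ has $\alpha_j+1$ elements, and the down-set generated by $b_j$ has $\beta_j+1$ elements. So an up-set $T$ of size $k$ with $a_j\in T$ and $b_j\notin T$ exists exactly when $j\in A_k$. It follows that $x(\nu_I)\in\R^{A_k}$ for all $I$. Moreover, if we take such a $T$ as the input, then the first jump occurs at the $j$th node. These vectors $x(\nu_T)$ form a triangular basis of $\R^{A_k}$. Since $x(\nu_I)=0$ for $I=[m]\setminus[m-k]$, the affine hull is $\R^{A_k}$.

Finally, the particles end on the wires of $[m]\setminus[m-k]$. Hence $\one_I=\one_{[m]\setminus[m-k]}+\sum_jx_j(\nu_I)(\be_{a_j}-\be_{b_j})$ for all $I$, which gives the last assertion.
\end{proof}

\subsection{Chamber functions}

For $S,I\subset[m]$, put
\[
g_S(I)=\max_{0\leq c\leq m}\bigl(|S\cap[c]|-|I\cap[c]|\bigr).
\]
The function $|S|-g_S$ is the rank function of a Schubert matroid. Up to conventions, $g_S$ is also the function $\mathrm{MaxDiag}$ of Rietsch--Williams \cite{RW}.

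\begin{lemma}\label{lemChamber}
Let $S$ be a chamber set. For the input $I$, the number of particles to the left of the corresponding chamber is $|S|-g_S(I)$. Consequently, as functions of the $k$-subset $I$ and modulo constants, the coordinates of $\nu_I$ span the same space as the functions $g_S$ of the chamber sets.
\end{lemma}

\begin{proof}
Let $h$ be the number of these particles. Particles jump only to wires with larger labels. So $h\leq|I\cap[c]|+|S\setminus[c]|$ for all $c$, that is, $h\leq|S|-g_S(I)$.

Let $I'$ be obtained from $S$ by deleting its $g_S(I)$ smallest elements. Then $|I'\cap[c]|\leq|I\cap[c]|$ for all $c$. Let the particles of $I'$ follow their wires without jumping. At every height and for every $c$, the first $c$ positions then hold at least as many particles of $I$ as of $I'$. Indeed, a node with $i_j=c$ changes only the $c$th count, and for $I$ it makes this count as large as the two neighbouring counts permit. Hence $h\geq|I'|=|S|-g_S(I)$.

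The second assertion holds because $t_j(\nu_I)$ is the difference of the numbers $h$ for the chambers just below and just above the $j$th node, and $h$ is constant for the bottom chambers.
\end{proof}

\section{Ladder diagrams and blocks}\label{secLadder}

\subsection{The Gelfand--Cetlin cone}

We recall the description of Gelfand--Cetlin polytopes by flows; see \cite{BCKV,ACK,LMS}. The \emph{$k$th rectangle} is $[0,k]\times[0,m-k]$. The \emph{ladder diagram} $\Gamma_J$ is the directed graph on the lattice points of the rectangles with $k\in J$. Its edges are the horizontal steps $(p,q)\to(p+1,q)$ and the vertical steps $(p,q)\to(p,q+1)$. It has the source $o=(0,0)$ and the sinks $o_k=(k,m-k)$.

A \emph{full path} is a directed path from $o$ to a sink. We identify directed paths with their indicator vectors on the edges. For $|I|\in J$, let $P_I$ be the full path whose $l$th step is horizontal exactly when $l\in I$. The full paths generate the cone $\cF^J$ of nonnegative flows, and every integer point of $\cF^J$ is a sum of full paths. We put $\deg P_I=\varpi_{|I|}$.

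The \emph{cell} $(p,q)$ is the unit square with upper right corner $(p,q)$, and its \emph{level} is $p+q-1$. There are $d_J$ cells. Let $\partial_{p,q}$ be the lower right half of the boundary of the cell minus the upper left half. The vectors $\partial_{p,q}$, together with one full path to each sink, form a basis of the lattice of integer flows.

Send $P_I$ to the Gelfand--Cetlin pattern whose $p$th entry in the row of length $l$ is $1$ if $|I\cap[l]|\geq p$, and $0$ otherwise. This extends to a linear isomorphism of lattices under which the slice $\deg=\mu$ of $\cF^J$ becomes $GC(\mu)$. From now on we identify the two.

Let $P,P'$ be directed paths from $o$ to a vertex $v$, and let $Q,Q'$ be directed paths from $v$ to sinks. We have the \emph{switching relation}
\begin{equation}\label{eqSwitch}
PQ+P'Q'=PQ'+P'Q.
\end{equation}
A function on full paths extends linearly to the span of $\cF^J$ if and only if it respects all switching relations. Indeed, these relations imply that the effect of moving a path across a cell does not depend on the path, so the extension can be defined on the basis above.

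A \emph{junction} is a vertex with two incoming and two outgoing edges. An \emph{arc} is a directed path that starts at $o$ or a junction, ends at a junction or a sink, and has no junction in its interior. A vertex on an axis is reached from $o$ in only one way, and any other vertex that is not a junction leads to a sink in only one way. Thus each arc has an edge that lies on no other arc, and each junction has two incoming and two outgoing arcs. Hence $\cF^J$ is the cone of nonnegative functions on the arcs that satisfy one conservation equation at each junction. These equations are independent, as they are triangular. Therefore
\begin{equation}\label{eqArcs}
\#\text{arcs}-\#\text{junctions}=d_J+|J|.
\end{equation}

\begin{lemma}\label{lemGCfaces}
Let $\lambda$ have support $J$. The facets of $GC(\lambda)$ correspond to the arcs. Every face of codimension three lies in exactly three facets, except for one face for each junction. That face lies in the four facets given by the arcs at the junction. Its transversal cone is a cone over a quadrilateral, in which the two incoming arcs give opposite sides.
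\end{lemma}

\begin{proof}
A face of $\cF^J$ is determined by the set $Z$ of arcs that vanish on it. If $r$ junctions have all their arcs in $Z$, then the face has codimension $|Z|-r$. It meets the slice $\deg=\lambda$ exactly when it contains a full path to every sink, and then its intersection with the slice has the same codimension.

A single arc is such a set $Z$, and so is the set of the four arcs at a junction. Indeed, in both cases every remaining junction keeps an incoming and an outgoing arc. These faces meet the slice, because the two boundary paths of a rectangle share only their ends.

If $r\geq1$, then $Z$ contains the $2r$ arcs leaving those $r$ junctions and the two arcs entering a lowest one among them. The codimension is then at least $r+2$. It equals three only when $Z$ consists of the four arcs at one junction.
\end{proof}

\subsection{Blocks}

\begin{definition}\label{defBlock}
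Let $S\subset[m]$ and $k\in[n]$. If $|S|\geq k$, let $S^{(k)}$ consist of the $k$ largest elements of $S$. Otherwise let $S^{(k)}$ be $S$ together with the $k-|S|$ largest elements of its complement. Cut the cycle $\Z/m\Z=[m]$ after each $c$ with $c\in S^{(k)}$ and $c+1\notin S^{(k)}$. The resulting cyclic intervals are the \emph{$k$-blocks of $S$}. A \emph{$k$-block of $\bi$} is a $k$-block of some chamber set.
\end{definition}

For example, let $m=6$ and $S=\{2,4\}$. The $2$-blocks of $S$ are $\{3,4\}$ and $\{5,6,1,2\}$, and its $3$-blocks are $\{1,2\}$, $\{3,4\}$ and $\{5,6\}$. The partition attached in this way to a $k$-set appears in Early's work on blades \cite{Ea}; see \cite{KLZ} for its relation to Schubert matroids.

We view $w\in\mathfrak S_m$ as the list $w(1),\dots,w(m)$. Its \emph{initial segments} are the sets $w([l])$, and its \emph{terminal segments} are their complements.

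\begin{lemma}\label{lemBlocks}
Let $k\in[n]$ and $w\in\mathfrak S_m$. The function $P_I\mapsto\nu_{w(I)}$ on the full paths to $o_k$ respects the switching relations if and only if every $k$-block of $\bi$ is an initial or a terminal segment of $w$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemChamber}, it suffices to treat the function $P_I\mapsto g_S(w(I))$ for one set $S$. Put $X=S^{(k)}$. We first check that $g_S-g_X$ is constant on $k$-subsets.

If $|S|\geq k$, then $|X\cap[c]|=\max(|S\cap[c]|-|S|+k,0)$. Since $g_S\geq|S|-k$, this gives $g_X=g_S-|S|+k$. If $|S|<k$, then $|[c]\setminus X|=\min(|[c]\setminus S|,m-k)$. So the $c$th terms of $g_S$ and $g_X$ are either equal or both nonpositive, and $g_X=g_S$.

Let $B_1,\dots,B_r$ be the blocks in cyclic order, and put $\delta_i(I)=|X\cap B_i|-|I\cap B_i|$. Each block meets both $X$ and its complement. The maximum defining $g_X$ is attained at the end of a block. So, up to an affine function of $\one_I$, we have $g_X(I)=G(\delta(I))$, where
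\[
G(\delta)=\max_{1\leq i\leq r}(\delta_1+\dots+\delta_i).
\]
Affine functions of $\one_I$ respect switching. We note that
\begin{equation}\label{eqG}
G(0)=0,\qquad G(\be_i-\be_j)+G(\be_j-\be_i)=1\quad(i\neq j).
\end{equation}

Suppose that every block is an initial or a terminal segment. Then $r\leq2$. If $r=1$, then $G=0$. If $r=2$, then one block is $w([l])$, and $G(\delta(w(I)))$ depends only on the vertex that $P_I$ reaches after $l$ steps. Such a function respects switching.

Conversely, suppose that $g=g_X$ respects switching. Let $a,b$ both precede $c,d$ in $w$, with all four distinct, and let $T$ be a $(k-2)$-set avoiding them. Writing $Tac$ for $T\cup\{a,c\}$, we have
\begin{equation}\label{eqFour}
g(Tac)+g(Tbd)=g(Tad)+g(Tbc).
\end{equation}

Take distinct $a,a'\in B_i$ and distinct $b,b'\in B_j$ with $i\neq j$. There is a set $T$ avoiding them with $\delta(T)=\be_i+\be_j$. By \eqref{eqG},
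\begin{equation}\label{eqTest}
g(Tab)+g(Ta'b')=g(Tab')+g(Ta'b)=g(Taa')+g(Tbb')-1.
\end{equation}
Comparing with \eqref{eqFour}, we see that the first two of these four elements in $w$ lie in the same block. So the blocks are not interleaved, and each of them occupies consecutive positions of $w$.

It remains to exclude $r\geq3$. Let $B_i,B_j,B_l$ occur in this order in $w$. Take $a\in B_i$, $c\in B_l$, and $b,b'\in B_j$ with $b$ before $b'$. By \eqref{eqFour}, $g(Tab')+g(Tbc)=g(Tac)+g(Tbb')$. We may choose $T$ with $\delta(T)=\be_i+\be_j$, and we may also choose it with $\delta(T)=\be_j+\be_l$. The two choices give
\[
G(\be_i-\be_l)=G(\be_j-\be_l)+G(\be_i-\be_j),\qquad G(\be_l-\be_i)=G(\be_j-\be_i)+G(\be_l-\be_j).
\]
By \eqref{eqG}, the sum of these equations reads $1=2$, a contradiction.
\end{proof}

\begin{definition}\label{defOrdering}
A \emph{$J$-ordering} is a family $(w_k)_{k\in J}$ in $\mathfrak S_m$ such that $w_k(l)=w_{k'}(l)$ for $l\leq m-|k-k'|$. It is \emph{adapted to $\bi$} if
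\begin{itemize}
\item[(a)] for $k\in J$, every $k$-block of $\bi$ is an initial or a terminal segment of $w_k$, and
\item[(b)] for consecutive $k<k'$ in $J$ and every $j\in A_k\cap A_{k'}$, both $a_j$ and $b_j$ lie in $w_k([k+m-k'])$.
\end{itemize}
\end{definition}

Condition (a) is empty for $k=1$ and for $k=n$. The next lemma explains the role of (b).

\begin{lemma}\label{lemGlue}
Let $k<k'$, and let $B\subset[m]$ have $k+m-k'$ elements. Suppose that $a_j,b_j\in B$ for all $j\in A_k\cap A_{k'}$. Then $|A_k\cap A_{k'}|\leq k(m-k')$, and the vector $\nu_{K\cup B^c}-\nu_K$ is the same for all $k$-subsets $K\subset B$.
\end{lemma}

\begin{proof}
Delete the wires outside $B$. This does not increase $\alpha_j$ or $\beta_j$, so the nodes of $A_k\cap A_{k'}$ are $k$-active in the remaining diagram. By Lemma~\ref{lemActive}, that diagram has $k(m-k')$ such nodes.

Let $T\subset B$ have $k-1$ elements, let $a,b\in B\setminus T$ be distinct, and put $U=T\cup\{a,b\}\cup B^c$. In the Pl\"ucker relation
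\[
\sum_{c\in U\setminus T}\pm f_{T\cup\{c\}}f_{U\setminus\{c\}}=0,
\]
two terms must have the same value of $\nu$. Hence for some $c\neq c'$ we have
\[
\nu_{T\cup\{c\}}-\nu_{T\cup\{c'\}}=\nu_{U\setminus\{c'\}}-\nu_{U\setminus\{c\}}.
\]
By Lemma~\ref{lemActive}, the $x$-coordinates of this vector are supported on $A_k\cap A_{k'}$, and so its weight $\be_c-\be_{c'}$ is supported on $B$. Thus $\{c,c'\}=\{a,b\}$. The displayed equation now says that $\nu_{K\cup B^c}-\nu_K$ is the same for $K=T\cup\{a\}$ and $K=T\cup\{b\}$. Such exchanges connect all $k$-subsets of $B$.
\end{proof}

\section{From polytopes to cones}\label{secCones}

The aim of this section is to lift a combinatorial equivalence of polytopes to a linear isomorphism of graded cones. The first lemma is a polyhedral form of the familiar fact that a flop changes triple intersection numbers.

\begin{lemma}\label{lemVolume}
Let $\Delta\subset\R^d$ be a $d$-dimensional polytope with irredundant affine inequalities $\rho_z\geq0$. Assume that each face of codimension three lies in at most four facets. For real numbers $s_z$, let $\Delta(\tau)$ be defined by $\rho_z+\tau s_z\geq0$, and suppose that $\vol\Delta(\tau)$ is a polynomial near $\tau=0$. If a face of codimension three lies in four facets, scaled so that $\rho_1+\rho_2=\rho_3+\rho_4$, then $s_1+s_2=s_3+s_4$.
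\end{lemma}

\begin{proof}
For small $\tau$ of a fixed sign, the normal fan of $\Delta(\tau)$ is constant and refines that of $\Delta$. The affine hull of each face moves with constant velocity. The derivative of the volume of a face $H$ is $\sum c(H,H')\vol H'$, where $H'$ runs over the facets of $H$. Here $c(H,H')$ is the outward velocity of $H'$ within $H$, a constant that depends only on the inequalities tight on $H'$.

Differentiate $\vol\Delta(\tau)$ three times in this way and let $\tau\to0^\pm$. A face of codimension three of $\Delta(\tau)$ converges to a face of $\Delta$, and it contributes to the limit only if that face also has codimension three. So the one-sided third derivatives at $0$ are
\[
\sum_{\operatorname{codim}F=3}\kappa_\pm(F)\vol F.
\]
The number $\kappa_\pm(F)$ is a sum of local terms over the vertices of a three-dimensional polyhedron. This polyhedron is cut out, in the space orthogonal to $F$, by the inequalities $\rho_z+\tau s_z\geq0$ of the facets containing $F$.

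Truncate it by $\sum(\rho_z+\tau s_z)\leq1$, summing over these facets, and apply the same formula in dimension three. The new vertices are simple and contribute equally for both signs of $\tau$. Thus $\kappa_+(F)-\kappa_-(F)$ is the jump at $\tau=0$ of the third derivative of the truncated volume.

If $F$ lies in three facets, the truncated volume is constant. If $F$ lies in four, put $\delta=|\tau(s_1+s_2-s_3-s_4)|$. The truncated volume is then a fixed positive multiple of
\[
\int_{\delta/2}^{1/2}\Bigl(u-\frac\delta2\Bigr)\Bigl(u+\frac\delta2\Bigr)\,du=\frac{1-3\delta^2+2\delta^3}{24}.
\]
The jump is therefore positive unless $s_1+s_2=s_3+s_4$, when it is zero. The sum of the jumps, weighted by the volumes $\vol F$, vanishes by assumption. Hence every jump vanishes.
\end{proof}

\begin{definition}\label{defIdent}
An \emph{identification} is an injective linear map $\Phi$ on the span of $\cF^J$ that sends every full path to $o_k$ to some $\nu_I$ with $|I|=k$.
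\end{definition}

\begin{lemma}\label{lemCount}
An identification maps $\cF^J$ onto $\cC^J$, and it is an isomorphism between the lattices of their spans.
\end{lemma}

\begin{proof}
It maps the integer points of $\cF^J$ of degree $\mu$ injectively to those of $\cC^J$. Both sets have $\dim V(\mu)$ elements, so this map is bijective. The integer points of a rational cone generate both the cone and the lattice of its span.
\end{proof}

\begin{proposition}\label{propLift}
Let $\lambda$ have support $J$. If $\Delta_\bi(\lambda)$ is combinatorially equivalent to $GC(\lambda)$, then an identification exists.
\end{proposition}

\begin{proof}
\emph{Step 1: the facets.} By Lemmas~\ref{lemFacets} and~\ref{lemGCfaces}, the combinatorial equivalence indexes the facets of $\cC^J$ by the arcs $z$. Let $\rho_z\geq0$ be the corresponding linear inequalities. For each junction $v$, Lemma~\ref{lemGCfaces} gives a relation
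\begin{equation}\label{eqWeighted}
\sum_{z\text{ enters }v}c_{v,z}\rho_z=\sum_{z\text{ leaves }v}c_{v,z}\rho_z,\qquad c_{v,z}>0,
\end{equation}
valid on $\Delta_\bi(\lambda)$. For $\mu\in\R^J$, the polytopes $\Delta_\bi(\lambda+\tau\mu)$ form a family as in Lemma~\ref{lemVolume}, with $s_z=\rho_z(\mu,0)$ and with polynomial volume. So \eqref{eqWeighted} also holds at $(\mu,0)$. Hence it holds on the whole span of $\cC^J$.

The equations \eqref{eqWeighted} are triangular. By \eqref{eqArcs}, their solution space has dimension $d_J+|J|=\dim\cC^J$. Since $\cC^J$ is pointed, the forms $\rho_z$ identify it with the cone of all nonnegative solutions of \eqref{eqWeighted}.

\emph{Step 2: the rays.} Each full path supports a nonzero solution, unique up to scaling, and the support of every nonzero nonnegative solution contains a full path. So the extreme rays of $\cC^J$ correspond to the full paths, and there are $\sum_{k\in J}\binom mk$ of them. The vectors $\nu_I$ with $|I|\in J$ already span this many extreme rays. We obtain a bijection $\Phi$ from the full paths to these vectors such that $\rho_z(\Phi(P))>0$ exactly when $z$ lies on $P$.

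Consider a switching relation \eqref{eqSwitch} with $P\neq P'$ and $Q\neq Q'$, so that $v$ is a junction. Scale the solutions supported on the four full paths so that both sides of \eqref{eqWeighted} at $v$ equal $1$. Their restrictions to $P$, $P'$, $Q$ and $Q'$ are then uniquely determined, so the scaled solutions satisfy \eqref{eqSwitch}. Thus the four images under $\Phi$ satisfy
\[
a\nu_I+a'\nu_{I'}=b\nu_K+b'\nu_{K'}
\]
with positive coefficients and four distinct sets. Degrees give $a+a'=b+b'$, and weights give $a\one_I+a'\one_{I'}=b\one_K+b'\one_{K'}$.

Suppose that $a>a'$. Then $I$ is the set of coordinates at which this vector exceeds $(a+a')/2$. Also $b\neq b'$, since some coordinate equals $a$ or $a'$. Hence the same description gives $I=K$ or $I=K'$, which is false. By symmetry $a=a'=b=b'$. So $\Phi$ respects switching and extends to a linear map from $\cF^J$ onto $\cC^J$. It is injective because the two cones have the same dimension.

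\emph{Step 3: the degrees.} Both cones are generated by vectors whose degrees are fundamental weights. So in either cone, the maximal faces that miss the slice $\deg=\lambda$ are the faces $\mu_k=0$ for $k\in J$. Since $\Phi$ is compatible with the combinatorial equivalence, it matches these faces. Hence there is a permutation $\pi$ of $J$ such that $\Phi$ sends the full paths to $o_k$ onto the vectors $\nu_I$ with $|I|=\pi(k)$.

Comparing dimensions gives $d_{J'}=d_{\pi(J')}$ for all $J'\subset J$. For singletons, this shows that $\pi(k)\in\{k,m-k\}$. For pairs, \eqref{eqDim} shows that $\pi$ preserves $\min(k,k')(m-\max(k,k'))$. When $k,k'\neq m/2$, this number changes if exactly one of $k,k'$ is replaced by its difference from $m$. So either $\pi$ is the identity, or $\pi(k)=m-k$ for all $k$. In the second case, $\Gamma_J$ is symmetric under $(p,q)\mapsto(q,p)$, and we compose $\Phi$ with this reflection.
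\end{proof}

\section{Gelfand--Cetlin type string polytopes}\label{secMain}

The remaining ingredient is the following rigidity theorem, which is proved in Section~\ref{secRigid}.

\begin{theorem}\label{thmRigid}
If an identification exists, then there are an identification $\Phi$ and a $J$-ordering $(w_k)$ such that $\Phi(P_I)=\nu_{w_k(I)}$ for all $k\in J$ and all $k$-subsets $I$.
\end{theorem}

\begin{theorem}\label{thmMain}
Let $\lambda\neq0$ be a dominant integral weight with support $J$. The following are equivalent.
\begin{enumerate}
\item $\Delta_\bi(\lambda)$ is unimodularly equivalent to $GC(\lambda)$.
\item $\Delta_\bi(\lambda)$ is combinatorially equivalent to $GC(\lambda)$.
\item A degree-preserving linear isomorphism of lattices maps $\cF^J$ onto $\cC^J$.
\item There is a $J$-ordering adapted to $\bi$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $(3)\Rightarrow(1)$, restrict the isomorphism to the slices $\deg=\lambda$. The resulting isomorphism between the lattices of the affine hulls extends to a unimodular transformation of $\R^N$. The implication $(1)\Rightarrow(2)$ is clear.

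Assume (2). Proposition~\ref{propLift} and Theorem~\ref{thmRigid} give $\Phi$ and $(w_k)$, and condition (a) holds by Lemma~\ref{lemBlocks}. By Lemma~\ref{lemActive}, $\Phi$ maps the span of the vectors $\partial_{p,q}$ of the $k$th rectangle onto $\R^{A_k}$, in the $x$-coordinates. Let $k<k'$ be in $J$. Since $\Phi$ is injective, $\R^{A_k\cap A_{k'}}$ is spanned by the vectors $\Phi(\partial_{p,q})$ with $p\leq k$ and $q\leq m-k'$. Such a vector has weight $\be_{w_k(l)}-\be_{w_k(l+1)}$, where $l=p+q-1<k+m-k'$. So for $j\in A_k\cap A_{k'}$, the weight $\be_{a_j}-\be_{b_j}$ is supported on $w_k([k+m-k'])$. This is (b), and so (4) holds.

Assume (4). By (a) and Lemma~\ref{lemBlocks}, for each $k\in J$ the function $P_I\mapsto\nu_{w_k(I)}$ extends to a linear map $\Phi_k$ on the span of the full paths to $o_k$. Let $k<k'$ be consecutive in $J$, and put $B=w_k([k+m-k'])$. A path from $o$ to $(k,m-k')$ can be continued vertically to $o_k$ or horizontally to $o_{k'}$. The two full paths are sent to $\nu_K$ and $\nu_{K\cup B^c}$ for some $k$-subset $K\subset B$. By (b) and Lemma~\ref{lemGlue}, $\Phi_k$ and $\Phi_{k'}$ therefore agree on $\partial_{p,q}$ for every cell common to the two rectangles.

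The rectangles containing a given cell correspond to consecutive elements of $J$. Hence the $\Phi_k$ glue to a linear map $\Phi$ on the span of $\cF^J$. By Lemma~\ref{lemActive}, the image of the subspace of degree zero has dimension $|\bigcup_{k\in J}A_k|$. Each node is $k$-active for an interval of values of $k$. So Lemmas~\ref{lemActive} and~\ref{lemGlue} give
\[
\Bigl|\bigcup_{k\in J}A_k\Bigr|=\sum_{k\in J}|A_k|-\sum_{k<k'\text{ consecutive in }J}|A_k\cap A_{k'}|\ \geq\ d_J.
\]
Thus $\Phi$ is injective, and (3) follows from Lemma~\ref{lemCount}.
\end{proof}

\begin{corollary}
If $\Delta_\bi(\lambda)$ is combinatorially equivalent to $GC(\lambda)$, then for every dominant integral weight $\mu$ whose support lies in that of $\lambda$, the polytope $\Delta_\bi(\mu)$ is unimodularly equivalent to $GC(\mu)$. In particular, it is integral and equals the Minkowski sum $\sum_k\mu_k\Delta_\bi(\varpi_k)$.
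\end{corollary}

\begin{proof}
This follows from (3), since $\cF^J$ is generated by the full paths.
\end{proof}

\begin{remark}\label{remTest}
Suppose that $2\leq k\leq m-2$ and that $w_k$ satisfies (a). By Lemmas~\ref{lemActive} and~\ref{lemChamber}, the functions $g_S$ span a space of dimension $k(m-k)=(m-1)+(k-1)(m-k-1)$ modulo constants. By the proof of Lemma~\ref{lemBlocks}, each of them is an affine function of $\one_I$ plus at most one function $\max(p-|I\cap w_k([p+q])|,0)$, where $0<p<k$ and $0<q<m-k$. So all these pairs $(p,q)$ occur, and $w_k([l])$ is a $k$-block whenever $2\leq l\leq m-2$.

The blocks therefore determine $w_k$ up to reversing it, exchanging its first two entries, and exchanging its last two entries. This leaves at most eight candidates for $w_k$. For $k\in\{1,n\}$, one may take $w_k$ equal to the permutation of the neighbouring element of $J$. The remaining conditions involve only consecutive elements of $J$, so (4) can be decided in time polynomial in $n$.
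\end{remark}

For $J=[n]$, all the $w_k$ are equal. By Theorem~\ref{thmMain} and \cite[Theorem A]{CKLP}, condition (4) is then equivalent to the index condition of \cite{CKLP}. The next three examples show what changes for singular weights.

\begin{example}
Let $n=3$ and $\bi=(2,1,3,2,1,3)$. The proper $2$-blocks are $\{2,3\}$ and $\{4,1\}$. The nodes of $A_1\cap A_2$, $A_2\cap A_3$ and $A_1\cap A_3$ lie on the sets of wires $\{1,2,3\}$, $\{2,3,4\}$ and $\{2,3\}$, respectively. So the list $(2,3,1,4)$ is adapted for $J=\{1,2\}$, the list $(2,3,4,1)$ is adapted for $J=\{2,3\}$, and both are adapted for $J=\{1,3\}$. No ordering is adapted for $J=\{1,2,3\}$. Thus $\Delta_\bi(\lambda)$ is of Gelfand--Cetlin type exactly when $\lambda$ is singular.
\end{example}

\begin{example}\label{exTwoOrders}
Let $n=6$, $J=\{2,5\}$ and
\[
\bi=(2,3,2,4,3,2,1,5,2,4,3,2,1,4,5,6,5,4,3,2,1).
\]
Up to complements, the proper $2$-blocks are $\{2,3\}$, $\{2,3,4\}$, $\{2,3,4,5\}$ and $\{6,7\}$. The proper $5$-blocks are $\{2,3\}$, $\{2,3,4\}$, $\{2,3,4,5\}$ and $\{7,1\}$. Moreover $A_2\cap A_5=\{1,2,3,5\}$, and these nodes lie on the wires $2,3,4,5$. Hence
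\[
w_2=(2,3,4,5,1,6,7),\qquad w_5=(2,3,4,5,6,1,7)
\]
is an adapted $J$-ordering, and $\Delta_\bi(\varpi_2+\varpi_5)$ is of Gelfand--Cetlin type. No single permutation has both $\{6,7\}$ and $\{7,1\}$ among its initial and terminal segments. So $w_2$ and $w_5$ cannot be chosen equal.
\end{example}

\begin{example}\label{exFacets}
Let $n=3$, $\bi=(1,2,3,2,1,2)$ and $J=\{1,2\}$. The first and fourth nodes are both $1$-active and $2$-active, and they involve all four wires. So (b) fails, and $\Delta_\bi(\lambda)$ is not combinatorially equivalent to $GC(\lambda)$. Nevertheless the two polytopes have the same number of facets.

Indeed, $\Gamma_J$ has two junctions, so $GC(\lambda)$ has nine facets by \eqref{eqArcs}. By \cite{GP}, the string inequalities state that
\[
t_1,\quad t_2-t_6,\quad t_2+t_4-t_5,\quad t_3-t_4-t_6,\quad t_4,\quad t_5-t_6,\quad t_6
\]
are nonnegative. Together with $x_3\geq0$, they force $t_3=t_4+t_6$. Then $x_4=x_2+(t_2-t_6)$ and $x_6=x_2+(t_2+t_4-t_5)$, so $x_4\geq0$ and $x_6\geq0$ are redundant. The remaining forms
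\[
(\rho_1,\dots,\rho_9)=(x_1,\ t_1,\ x_5,\ t_2+t_4-t_5,\ t_5-t_6,\ t_2-t_6,\ t_4,\ x_2,\ t_6)
\]
identify $\Delta_\bi(\lambda)$ with the set of $\rho\in\R^9_{\geq0}$ satisfying
\[
\rho_1+\rho_2=\rho_3+\rho_4,\quad \rho_4+\rho_5=\rho_6+\rho_7,\quad \rho_3+\rho_5=\lambda_1,\quad \rho_4+\rho_8+\rho_9=\lambda_2.
\]
Each $\rho_i$ can vanish while the other eight are positive, so there are nine facets.
\end{example}

\begin{corollary}\label{corAll}
Let $\lambda\neq0$ have support $J$. Then $\Delta_\bi(\lambda)$ is unimodularly equivalent to $GC(\lambda)$ for every reduced word $\bi$ if and only if $J=\{1\}$, or $J=\{n\}$, or $n\leq2$, or $n\leq4$ and $|J|=1$.
\end{corollary}

\begin{proof}
For $J=\{1\}$ and $J=\{n\}$, condition (4) is empty. For $n=2$ and $J=\{1,2\}$, the set $A_1\cap A_2$ consists of the first node only, so (4) holds.

By the symmetry of the Dynkin diagram, the other listed cases reduce to $J=\{2\}$ with $m\in\{4,5\}$. The $2$-blocks then come from diagonals of an $m$-gon. Suppose that two of these diagonals cross, and choose one element in each of the four intersections of their blocks. By \eqref{eqTest} and Lemma~\ref{lemChamber}, the three terms of the Pl\"ucker relation on these four elements have three different values of $\nu$, which is impossible. Noncrossing diagonals of a quadrilateral or a pentagon cut off at most two disjoint pairs. Placing these pairs at the ends of $w_2$ gives (a).

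For the converse, note that if a word begins with the letter $c$, up to commutations, then $[c-1]\cup\{c+1\}$ is a chamber set. It has the $k$-block $\{c,c+1\}$ whenever $2\leq k\leq m-2$. If $J=\{k\}$ for such a $k$ and $n\geq5$, then a word beginning with $(1,3,5)$ has three disjoint $k$-blocks, which violates (a).

Now let $|J|\geq2$ and $n\geq3$, and take a word beginning with $(1,3)$. Its first two nodes are $k$-active for all $k$. So every set $w_k([k+m-k'])$ in (b) must contain $\{1,2,3,4\}$. If $J=\{1,n\}$, this set has only two elements. Otherwise some $k\in J$ satisfies $2\leq k\leq m-2$. By (a), the last entry of $w_k$ lies in $\{1,2\}$ or $\{3,4\}$, so no proper initial segment of $w_k$ contains both pairs.
\end{proof}

Theorem~\ref{thmMain} determines one equivalence class of string polytopes for each weight. We do not classify the other classes, and we also leave the following question open.

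\begin{questionnum}
For which supports $J$ does the number of facets characterize the string polytopes of Gelfand--Cetlin type? It does for $J=[n]$ by \cite{CKLP}, and it does not for $J=\{1,2\}$ and $n=3$.
\end{questionnum}

\section{Proof of Theorem~\ref{thmRigid}}\label{secRigid}

Fix an identification, and use it to identify $\cF^J$ with $\cC^J$ as in Lemma~\ref{lemCount}. Each full path $P$ now has a Pl\"ucker coordinate $f_P$ with $\nu(f_P)=P$. The map $\wt$ is linear on flows, and it is a bijection from the full paths to $o_k$ onto
\[
H_k=\{\one_I\mid |I|=k\}.
\]
We have to show that these bijections come from permutations. The first lemma was suggested by Altmann's description of infinitesimal deformations of toric varieties \cite{Al}, but its proof is elementary.

\begin{lemma}\label{lemDefect}
For each junction $v$, there is an integer flow $\xi_v$ of degree zero and weight zero that equals $-1$ on the four arcs at $v$ and is nonnegative on all other arcs.
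\end{lemma}

\begin{proof}
Call a directed path from $o$ to $v$ a \emph{prefix}, and a directed path from $v$ to a sink a \emph{suffix}. For prefixes $P\neq P'$ and suffixes $Q\neq Q'$, put
\[
M(Q,Q')=f_{PQ}f_{P'Q'}-f_{PQ'}f_{P'Q},\qquad \xi(P,P';Q,Q')=\nu(M(Q,Q'))-P-P'-Q-Q'.
\]
The minor $M(Q,Q')$ is nonzero, since distinct minors of a generic matrix are nonproportional irreducible polynomials. Its two terms have the same leading term, the same degree and the same weight. So $\xi(P,P';Q,Q')$ is a nonzero integer flow of degree zero and weight zero, and
\begin{equation}\label{eqCover}
\xi(P,P';Q,Q')+P+P'+Q+Q'\geq0\quad\text{on every arc.}
\end{equation}
For three distinct suffixes we have the identity
\[
f_{PQ''}M(Q,Q')+f_{PQ}M(Q',Q'')+f_{PQ'}M(Q'',Q)=0.
\]
Applying $\nu$ gives, in the lexicographic order,
\begin{equation}\label{eqUltra}
\xi(P,P';Q,Q'')\leq\max\bigl(\xi(P,P';Q,Q'),\,\xi(P,P';Q',Q'')\bigr).
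\end{equation}

Let $\xi=\xi(P,P';Q,Q')$ be the largest of all these vectors at $v$. By \eqref{eqCover}, every arc on which $\xi$ is negative lies on a prefix or on a suffix. Let $Z^-$ and $Z^+$ be the sets of such arcs of the two kinds.

Call two suffixes $R,R'$ \emph{equivalent} if $R=R'$ or $\xi(P,P';R,R')<\xi$. By \eqref{eqUltra} this is an equivalence relation, and it has at least two classes. If $R$ and $R'$ are inequivalent, then $\xi+R+R'\geq0$ on $Z^+$ by \eqref{eqCover}. Hence all suffixes that avoid a given arc $z\in Z^+$ are equivalent.

We also note that any two arcs are avoided by some suffix, unless they are the two arcs leaving $v$. Indeed, if they are the two arcs leaving another junction $u$, we can avoid $u$, because at most one arc from any junction leads to $u$. Otherwise every junction keeps an outgoing arc.

If $\xi\leq-2$ on some $z\in Z^+$, then a suffix avoiding $z$ is equivalent to all suffixes, which is impossible. So $\xi=-1$ on $Z^+$.

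Suppose that no suffix contains all of $Z^+$. Then every class is the class $C_z$ of the suffixes avoiding some $z\in Z^+$. We have $C_z=C_{z'}$ unless $z$ and $z'$ are the two arcs leaving $v$. There are at least two classes, so $Z^+$ contains these two arcs $z,z'$, and $C_z\neq C_{z'}$. A third arc $z''\in Z^+$ would give $C_z=C_{z''}=C_{z'}$. Thus either $Z^+$ lies on one suffix, or it consists exactly of the two arcs leaving $v$.

The same argument applies to prefixes. It shows that $\xi=-1$ on $Z^-$, and that either $Z^-$ lies on one prefix or it consists exactly of the two arcs entering $v$.

We have $\xi\geq-1$ everywhere. By conservation at $v$, the second alternative holds for $Z^+$ if and only if it holds for $Z^-$. If the first alternative holds for both, then $\xi+R\geq0$ for some full path $R$. In that case $\xi+R$ is a nonnegative integer flow with the degree of $R$, and so it is a full path. It differs from $R$ and has the same weight, which contradicts the injectivity of $\wt$ on full paths. Hence the second alternative holds, and we take $\xi_v=\xi$.
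\end{proof}

Let $k\in J$ with $2\leq k\leq m-2$. We call $P_{[m]\setminus[m-k]}$ \emph{exceptional} if $k=\min J$, and we call $P_{[k]}$ \emph{exceptional} if $k=\max J$. An exceptional path meets no junction, so it is a single arc. If $J=\{k\}$, then exchanging the two exceptional paths is an automorphism of $\cF^J$; compare \cite{GKY}.

\begin{lemma}\label{lemAffine}
There is an affine map $\psi$ with $\psi(H_k)\subset H_k$ such that $\psi(\one_I)=\wt(P_I)$ whenever $P_I$ is a non-exceptional full path to $o_k$. The image $\psi(H_k)$ omits at most two elements of $H_k$, and at most one if $m=4$.
\end{lemma}

\begin{proof}
Let $v=(p,q)$ be an interior lattice point of the $k$th rectangle. It is a junction. Let $u_1$ and $u_2$ be the tails of the arcs entering $v$ horizontally and vertically. Let $u_1'$ and $u_2'$ be the heads of the arcs leaving $v$ vertically and horizontally. Thus $u_1=(p-1,q)$ if $p>1$, and $u_1=o$ if $p=1$. Also $u_1'=(p,q+1)$ if this vertex is a junction; otherwise $q+1=m-k$ and $u_1'=o_k$. The description of $u_2$ and $u_2'$ is symmetric.

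Add the four arcs at $v$ to $\xi_v$. The result is a nonnegative integer flow, and it is the sum of two directed paths $R_1,R_2$ that avoid $v$ and lead from $u_1,u_2$ to $u_1',u_2'$ in some order.

We may assume that $R_i$ leads from $u_i$ to $u_i'$. This is clear if $u_1=u_2$ or $u_1'=u_2'$. Otherwise, by symmetry, let $q>1$, and suppose that the path from $u_2=(p,q-1)$ ends at $u_1'$. It passes through $(p+1,q-1)$, so it cannot end at $(p,q+1)$. Hence $u_1'=o_k$ and $u_2'=(p+1,q)$. The other path then also passes through $(p+1,q-1)$, and we exchange the two paths from there on.

Let $R_1^0$ be obtained from the path $u_1\to v\to u_1'$ by moving it across the cell $(p,q+1)$. Let $R_2^0$ be obtained from $u_2\to v\to u_2'$ by moving it across the cell $(p+1,q)$. Then
\begin{equation}\label{eqXi}
\xi_v=\partial_{p+1,q}-\partial_{p,q+1}+(R_1-R_1^0)+(R_2-R_2^0).
\end{equation}
The path $R_1^0$ is the only directed path from $u_1$ to $u_1'$ that avoids $v$, unless $(u_1,u_1')=(o,o_k)$. This exception occurs exactly when $k=\min J$ and $v=(1,m-k-1)$. In that case $R_1^0$ is the exceptional path $P_{[m]\setminus[m-k]}$, and $R_1$ is some full path to $o_k$. The same holds for $R_2^0$, with $k=\max J$, $v=(k-1,1)$ and the path $P_{[k]}$.

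Define $\omega(P)=\wt(P)$ for the non-exceptional full paths $P$ to $o_k$. For an exceptional path $R_i^0$, define $\omega(R_i^0)=\wt(R_i)$. The exceptional paths are arcs, so $\omega$ extends linearly, and it agrees with $\wt$ on flows that vanish on those arcs. By \eqref{eqXi}, the equation $\wt(\xi_v)=0$ becomes
\[
\omega(\partial_{p+1,q})=\omega(\partial_{p,q+1}).
\]
So within the $k$th rectangle, $\omega(\partial_{p,q})$ depends only on the level of the cell. The number of cells of level $l$ between $P_I$ and $P_{[m]\setminus[m-k]}$ is $|I\cap[l]|$ minus a constant. Hence $\omega(P_I)=\psi(\one_I)$ for an affine map $\psi$, and all these values lie in $H_k$.

The image can omit only the weights of exceptional paths, of which there are at most two. If $m=4$ and there are two, then $J=\{2\}$ and the only junction is $(1,1)$. The path $R_1$ avoids it and so is exceptional, and its weight lies in the image.
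\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmRigid}]
We first treat one $k\in J$ at a time. We claim that, after changing the identification if $J=\{k\}$, there are $w_k\in\mathfrak S_m$ and a sign $\varepsilon_k$ such that
\begin{equation}\label{eqPerm}
\wt(P_I)=\begin{cases}\one_{w_k(I)}&\text{if }\varepsilon_k=1,\\ \one_{[m]\setminus w_k(I)}&\text{if }\varepsilon_k=-1\end{cases}
\end{equation}
for all $k$-subsets $I$. Here $\varepsilon_k=-1$ is allowed only if $m=2k\geq4$. For $k\in\{1,m-1\}$, every bijection of $H_k$ comes from a permutation, and we take $\varepsilon_k=1$.

Let $2\leq k\leq m-2$, and let $\psi$ be as in Lemma~\ref{lemAffine}. Each coordinate of $\psi$ is a function $c_0+\sum_{l\in I}c_l$ with values in $\{0,1\}$. If $c_a\neq c_b$ and $c_{a'}\neq c_{b'}$ for four distinct indices in $[m]$, this function takes at least three values. So all but at most one of $c_1,\dots,c_m$ are equal. The coordinate is therefore constant, or it is the indicator of $l\in I$ or of $l\notin I$ for some $l$.

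We now count the elements of $H_k$ that the image would omit. A constant coordinate would omit at least $m-1\geq3$ of them. Two equal coordinates would omit at least $2\binom{m-2}{k-1}\geq4$. Two complementary coordinates would omit at least $\binom{m-2}{k-2}+\binom{m-2}{k}$, which is $2$ for $m=4$ and at least $4$ for $m\geq5$. All three cases contradict Lemma~\ref{lemAffine}, so the $m$ coordinates involve $m$ different indices $l$.

The sum of the coordinates is constant on $H_k$. So they are all indicators of $l\in I$, or all indicators of $l\notin I$, and in the latter case $m=2k$. Thus $\psi$ has the form of the right side of \eqref{eqPerm}. The maps $P_I\mapsto\psi(\one_I)$ and $P_I\mapsto\wt(P_I)$ are two bijections onto $H_k$ that agree on the non-exceptional paths. If they differ, there are two exceptional paths, so $J=\{k\}$, and we compose the identification with the exchange of these paths. This proves the claim.

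If $J=\{k\}$ and $\varepsilon_k=-1$, we compose with the reflection $(p,q)\mapsto(q,p)$, which changes the sign to $1$. This finishes the case $|J|=1$.

Finally, let $k\neq k'$ be in $J$, and put $l_0=m-|k-k'|\geq2$. For each $l<l_0$, the two rectangles share a cell of level $l$. Computing the weight of its vector $\partial_{p,q}$ in both rectangles gives
\[
\varepsilon_k\bigl(\be_{w_k(l)}-\be_{w_k(l+1)}\bigr)=\varepsilon_{k'}\bigl(\be_{w_{k'}(l)}-\be_{w_{k'}(l+1)}\bigr)\qquad(1\leq l<l_0).
\]
Suppose that $\varepsilon_k=-1$. Then $k=m/2\geq2$, so $\varepsilon_{k'}=1$ and $l_0\geq3$. The cases $l=1$ and $l=2$ give $w_k(2)=w_{k'}(1)$ and $w_k(2)=w_{k'}(3)$, a contradiction. So all the signs equal $1$, and the same equations give $w_k(l)=w_{k'}(l)$ for $l\leq l_0$. Hence $(w_k)$ is a $J$-ordering, and \eqref{eqPerm} says that $P_I$ is identified with $\nu_{w_k(I)}$.
\end{proof}

\end{document}
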